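\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\id{{\rm id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Invariant curves and graphs of rational functions]{Invariant curves in
$\P^1\times\P^1$ and graphs of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,A_2\in\C(z)$ be rational functions of degree at least two, neither of
which is a generalized Latt\`es map. We give a short self-contained proof of
Pakovich's description of the curves invariant under the map
$(x,y)\mapsto(A_1(x),A_2(y))$. Counting sheets and computing one local
monodromy, we show that such a curve becomes the graph of a rational function
after an iterate of $A_2$ is applied to its second coordinate. The description
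then follows by substitution. The same argument covers periodic and preperiodic
curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_1$ and $A_2$ be rational functions on $\P^1=\P^1(\C)$, and let
$(A_1,A_2)$ denote the endomorphism
$$(x,y)\mapsto(A_1(x),A_2(y))$$
of $(\P^1)^2$. An irreducible algebraic curve $\mathcal C\subset(\P^1)^2$ is
called \emph{$(A_1,A_2)$-invariant} if $(A_1,A_2)(\mathcal C)=\mathcal C$. For
polynomial $A_1$ and $A_2$, such curves were classified by Medvedev and Scanlon
\cite{ms} by means of Ritt's decomposition theory (see \cite{pj} for another
approach). The rational case was treated by Pakovich \cite{inv}. The purpose of
this note is to give a simpler proof of the main theorem of \cite{inv}.

We begin with the definitions needed to state it. All rational functions below
are nonconstant. By a \emph{curve} we mean a nonempty finite union of
irreducible algebraic curves in $(\P^1)^2$, \emph{none of which is a vertical or
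horizontal line}. A map $t\mapsto(X_1(t),X_2(t))$ with rational $X_1$, $X_2$ is a
\emph{parametrization} of $\mathcal C$ if it maps $\P^1$ onto $\mathcal C$. As in
\cite{inv}, it need not be generically one-to-one.

An \emph{orbifold} is a function $\nu:\P^1\to\N$ such that the set
$\{z:\nu(z)>1\}$ is finite. It is \emph{good} unless this set is a single point,
or a pair of points at which $\nu$ takes different values. A rational function
$A$ of degree at least two is a \emph{generalized Latt\`es map}
(\cite{lattes}) if some good orbifold $\nu\not\equiv1$ satisfies
\begin{equation}\label{gl}
\nu(A(z))=\nu(z)\gcd\bigl(\deg_zA,\nu(A(z))\bigr),\qquad z\in\P^1,
\end{equation}
where $\deg_zA$ is the local degree of $A$ at $z$. We will use nothing about
these maps beyond this definition.

The main theorem of \cite{inv} and its version for $A_1=A_2$ read as follows.

\begin{theorem}[{\cite[Theorem 1.1]{inv}}]\label{t1}
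Suppose that the rational functions $A_1$, $A_2$ have degree at least two and
that neither is a generalized Latt\`es map. An irreducible curve $\mathcal C$ is
$(A_1,A_2)$-invariant if and only if one can find rational functions $X_1$,
$X_2$, $Y_1$, $Y_2$, $B$ and an integer $d\geq0$ with the following properties:
\begin{enumerate}
\item[1.] Both squares of the diagram
$$
\begin{CD}
(\P^1)^2 @>(B,B)>> (\P^1)^2\\
@V(X_1,X_2)VV @VV(X_1,X_2)V\\
(\P^1)^2 @>(A_1,A_2)>> (\P^1)^2\\
@V(Y_1,Y_2)VV @VV(Y_1,Y_2)V\\
(\P^1)^2 @>(B,B)>> (\P^1)^2
\end{CD}
$$
are commutative.
\item[2.] $X_i\circ Y_i=A_i^{\circ d}$ and $Y_i\circ X_i=B^{\circ d}$ for
$i=1,2$.
\item[3.] $\mathcal C$ is parametrized by $t\mapsto(X_1(t),X_2(t))$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{inv}}]\label{t2}
Suppose that the rational function $A$ has degree at least two and is not a
generalized Latt\`es map. An irreducible curve $\mathcal C$ is $(A,A)$-invariant
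if and only if one can find rational functions $U_1$, $U_2$, $V_1$, $V_2$
commuting with $A$ and an integer $d\geq0$ such that
$$U_i\circ V_i=V_i\circ U_i=A^{\circ d},\qquad i=1,2,$$
and $\mathcal C$ is parametrized by $t\mapsto(U_1(t),U_2(t))$.
\end{theorem}

The proof in \cite{inv} first shows that $\mathcal C$ has genus zero, using its
desingularization, the Riemann--Hurwitz formula, and the description of Latt\`es
maps through tori. This yields two semiconjugacies $A_i\circ X_i=X_i\circ B$.
Each of them is reduced to a primitive one by the L\"uroth theorem and a chain of
elementary transformations, and the theorem of \cite{semi} on primitive
semiconjugacies, which rests on fiber products and maps between orbifolds, is
applied. Finally, $Y_1$ and $Y_2$ are assembled from the two chains and adjusted
to a common exponent $d$. Other treatments of primitive semiconjugacies were
given in \cite{dyna} and \cite{bran}. For invariant curves, as far as we know,
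this has remained the only route; it is followed, for instance, in the recent
paper \cite{per}.

We proceed in the opposite order. Instead of starting from a parametrization of
the curve, we push the curve forward by $(\id,A_2)$ until it becomes a graph.

\begin{theorem}\label{t3}
Let $A_1$, $A_2$ be rational functions such that $A_1$ has degree at least two
and is not a generalized Latt\`es map, and let $\mathcal E$ be a curve with
$(A_1,A_2)(\mathcal E)\subseteq\mathcal E$. Then for every sufficiently large
$r$ and every irreducible component $\mathcal C$ of $\mathcal E$ there is a
rational function $U$ such that
$$U(x)=A_2^{\circ r}(y)\quad\text{for all }(x,y)\in\mathcal C.$$
\end{theorem}

Applying this to both coordinates of an invariant curve, we get two functions
$U$ and $V$, and Theorem \ref{t1} holds with
\begin{equation}\label{ans}
B=A_1,\qquad X_1=Y_1=A_1^{\circ r},\qquad X_2=U,\qquad Y_2=V,\qquad d=2r.
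\end{equation}
Theorem \ref{t2} is the case $A_1=A_2$ of the same formulas. Thus, the proof
needs no genus computation, no fiber products, no L\"uroth theorem, and no
elementary transformations, and the rationality of $\mathcal C$ comes out as a
consequence. The only tool is the monodromy of a finite covering of a punctured
sphere.

Several ingredients have antecedents in Pakovich's work. Lemma \ref{l2} below is
a version for curves of his ramification formula (\cite[Theorem 4.2]{semi},
\cite[Theorem 1.1]{bran}), and the goodness assertion of Lemma \ref{l1}
corresponds to \cite[Lemma 4.2]{semi}. Injectivity on fibers expresses
primitivity in \cite[Lemma 3.1]{dyna} and \cite[Proposition 3.1]{bran}, and our
count of sheets takes the place of the reduction to primitive solutions in
\cite{semi} and \cite{lattes}. For $A_1=A_2$, a parametrization whose first
coordinate is an iterate is derived from Theorem \ref{t1} in \cite[Section
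4.3]{inv}. The contribution of this note is to work on the curve itself, before
anything is known about its genus, and to reach such a parametrization directly.
None of the results just cited is used in the proofs.

The note has two further sections. In the second section, we attach an orbifold
to a curve and prove Theorem \ref{t3}. In the third section, we deduce Theorems
\ref{t1} and \ref{t2}, and then the description of periodic and preperiodic
curves. The other results of \cite{inv} (the reduction for generalized Latt\`es
maps, the density of orbits, and the finiteness theorems) are not considered
here.

\section{Curves and orbifolds}

\subsection{The orbifold of a curve}
For a curve $\mathcal E$ and $x\in\P^1$, set
$$\mathcal E_x=\{y\in\P^1:(x,y)\in\mathcal E\}.$$
Over the complement of a finite set $S\subset\P^1$, the projection
$(x,y)\mapsto x$ of $\mathcal E$ is an unramified covering, possibly
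disconnected. We denote its number of sheets by $n(\mathcal E)$, so that
$|\mathcal E_x|=n(\mathcal E)$ for $x\notin S$. For $z\in\P^1$, a small loop
that starts at a point $x$ near $z$ and winds once around $z$ induces a
permutation $\sigma_z$ of $\mathcal E_x$. A small loop winding $k$ times induces
$\sigma_z^k$. We define $\nu_{\mathcal E}(z)$ as the order of $\sigma_z$; it does
not depend on the choice of $x$ or of the loop.

\begin{lemma}\label{l1}
The function $\nu_{\mathcal E}$ is a good orbifold. If
$\nu_{\mathcal E}\equiv1$, then $\mathcal E$ is a finite union of graphs
$y=U(x)$ of rational functions.
\end{lemma}

\begin{proof}
Clearly, $\nu_{\mathcal E}=1$ outside $S$. The group $\pi_1(\P^1\setminus S)$ is
generated by loops around the points $z\in S$ whose product is trivial. The
corresponding permutations have orders $\nu_{\mathcal E}(z)$, and their product
is the identity. Hence it cannot happen that exactly one of them is nontrivial,
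and if exactly two are nontrivial, then they are inverse to each other and have
the same order. So $\nu_{\mathcal E}$ is good.

If $\nu_{\mathcal E}\equiv1$, then all these permutations are trivial, and so is
the covering. Each sheet is then the graph of a single-valued algebraic
function, that is, of a rational function, and $\mathcal E$ is the closure of
the union of the sheets.
\end{proof}

\subsection{Curves mapped into themselves}
The next lemma explains why condition \eqref{gl} appears in the problem.

\begin{lemma}\label{l2}
Let $A_1$, $A_2$ be rational functions and $\mathcal E$ a curve with
$(A_1,A_2)(\mathcal E)\subseteq\mathcal E$. If $A_2$ is injective on
$\mathcal E_x$ for all but finitely many $x$, then \eqref{gl} holds for $A=A_1$
and $\nu=\nu_{\mathcal E}$.
\end{lemma}

\begin{proof}
Fix $z\in\P^1$ and set $k=\deg_zA_1$. Let $\gamma$ be a circle around $z$
starting at a point $x$. If $\gamma$ is small enough, then $\gamma$ and
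$A_1\circ\gamma$ avoid $S$, the function $A_2$ is injective on $\mathcal E_x$,
and $A_1\circ\gamma$ is a small loop winding $k$ times around $A_1(z)$. The map
$$A_2:\mathcal E_x\to\mathcal E_{A_1(x)}$$
is an injection between sets of cardinality $n(\mathcal E)$, and hence a
bijection. If a path $(\gamma(t),y(t))$ lies in $\mathcal E$, then so does the
path $(A_1(\gamma(t)),A_2(y(t)))$. Comparing their endpoints, we get
$$A_2\circ\sigma_z=\sigma_{A_1(z)}^k\circ A_2\quad\text{on }\mathcal E_x.$$
Therefore, $\sigma_z$ and $\sigma_{A_1(z)}^k$ have the same order. Since the
$k$th power of a permutation of order $m$ has order $m/\gcd(k,m)$, this is
\eqref{gl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Consider the curves
$$\mathcal E^j=(\id,A_2^{\circ j})(\mathcal E),\qquad j\geq0.$$
Since $(\id,A_2)$ commutes with $(A_1,A_2)$, each $\mathcal E^j$ is mapped into
itself by $(A_1,A_2)$. Since $\mathcal E^{j+1}_x=A_2(\mathcal E^j_x)$ for every
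$x$, the positive integers $n(\mathcal E^j)$ do not increase. Choose $j$ with
$n(\mathcal E^{j+1})=n(\mathcal E^j)$. Then $A_2$ is injective on
$\mathcal E^j_x$ for all but finitely many $x$.

By Lemmas \ref{l1} and \ref{l2}, the orbifold $\nu_{\mathcal E^j}$ is good and
satisfies \eqref{gl} with $A=A_1$. As $A_1$ is not a generalized Latt\`es map,
$\nu_{\mathcal E^j}\equiv1$, and by Lemma \ref{l1} the curve $\mathcal E^j$ is a
finite union of graphs. An irreducible component $\mathcal C$ of $\mathcal E$ is
mapped by $(\id,A_2^{\circ j})$ into one of these graphs, which means that
$U(x)=A_2^{\circ j}(y)$ on $\mathcal C$ for some rational function $U$. For
$r>j$, replace $U$ by $A_2^{\circ(r-j)}\circ U$.
\end{proof}

\section{Invariant, periodic, and preperiodic curves}

\subsection{Invariant curves}
The rest of the argument consists of substitutions.

\begin{proof}[Proof of Theorem \ref{t1}]
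If conditions 1 and 3 hold, then $(A_1,A_2)$ sends the point $(X_1(t),X_2(t))$
to $(X_1(B(t)),X_2(B(t)))$. Since $B$ is surjective, $\mathcal C$ is invariant.

Conversely, let $\mathcal C$ be invariant. We apply Theorem \ref{t3} twice, the
second time with the coordinates interchanged, and obtain an integer $r\geq0$
and rational functions $U$, $V$ such that
\begin{equation}\label{e1}
U(x)=A_2^{\circ r}(y),\qquad V(y)=A_1^{\circ r}(x),\qquad(x,y)\in\mathcal C.
\end{equation}
In other words,
\begin{equation}\label{e2}
\bigl(A_1^{\circ r}(x),U(x)\bigr)=(A_1,A_2)^{\circ r}(x,y)
=\bigl(V(y),A_2^{\circ r}(y)\bigr),\qquad(x,y)\in\mathcal C.
\end{equation}
Each coordinate takes all values on $\mathcal C$, and
$(A_1,A_2)^{\circ r}(\mathcal C)=\mathcal C$. Hence both maps
\begin{equation}\label{e3}
t\mapsto\bigl(A_1^{\circ r}(t),U(t)\bigr),\qquad
t\mapsto\bigl(V(t),A_2^{\circ r}(t)\bigr)
\end{equation}
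are parametrizations of $\mathcal C$. Substituting the first of them into the
second equality of \eqref{e1}, and the second into the first, we obtain
\begin{equation}\label{e4}
V\circ U=A_1^{\circ2r},\qquad U\circ V=A_2^{\circ2r}.
\end{equation}
Finally, for $(x,y)\in\mathcal C$ the point $(A_1(x),A_2(y))$ also lies on
$\mathcal C$, so \eqref{e1} gives
$$U(A_1(x))=A_2^{\circ(r+1)}(y)=A_2(U(x)).$$
Together with the symmetric computation for $V$, this shows that
\begin{equation}\label{e5}
U\circ A_1=A_2\circ U,\qquad V\circ A_2=A_1\circ V.
\end{equation}
For the functions \eqref{ans}, conditions 1, 2, and 3 now follow from
\eqref{e5}, \eqref{e4}, and \eqref{e3}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The sufficiency follows as above, with $B=A$. For the necessity, take
$A_1=A_2=A$ in \eqref{e3}--\eqref{e5} and set $U_1=V_1=A^{\circ r}$, $U_2=U$,
$V_2=V$, and $d=2r$.
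\end{proof}

\begin{remark}
It is noted in \cite[Remark 4.7]{inv} that the parametrization in Theorem
\ref{t1} can be chosen generically one-to-one. This refinement also follows from
the formulas above. By \eqref{e3} and the L\"uroth theorem, there is a
birational parametrization $X:t\mapsto(X_1(t),X_2(t))$ of $\mathcal C$. Define
rational functions $B$, $Y_1$, $Y_2$ by requiring that
$X\circ B=(A_1,A_2)\circ X$ and that $X\circ Y_1$, $X\circ Y_2$ be the two maps
\eqref{e3}. Then $X_i\circ Y_i=A_i^{\circ r}$, while \eqref{e2} and \eqref{e5}
give
$$X\circ Y_i\circ X_i=X\circ B^{\circ r},\qquad
X\circ Y_i\circ A_i=X\circ B\circ Y_i,\qquad i=1,2.$$
Cancelling $X$, we obtain conditions 1--3 with $d=r$.
\end{remark}

\subsection{Periodic and preperiodic curves}
An irreducible curve is \emph{$(A_1,A_2)$-periodic} if it is invariant under
$(A_1,A_2)^{\circ l}$ for some $l\geq1$, and \emph{$(A_1,A_2)$-preperiodic} if
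its forward orbit consists of finitely many curves. Such curves are described in
\cite[Theorem 4.6]{inv} by passing to an iterate, which requires knowing that
the iterates of $A_i$ are not generalized Latt\`es maps either. Since Theorem
\ref{t3} allows reducible curves, we can do without this fact.

\begin{theorem}\label{t4}
Let $A_1$, $A_2$ be as in Theorem \ref{t1}. An irreducible curve $\mathcal C$ is
$(A_1,A_2)$-periodic (resp.\ preperiodic) if and only if there are rational
functions $X_1$, $X_2$, $Y_1$, $Y_2$ and an integer $d\geq1$ such that
\begin{equation}\label{e6}
X_1\circ Y_1=A_1^{\circ d},\qquad X_2\circ Y_2=A_2^{\circ d},\qquad
Y_1\circ X_1=Y_2\circ X_2,
\end{equation}
and $\mathcal C$ is parametrized by $t\mapsto(X_1(t),X_2(t))$ (resp.\ is a
component of the curve $Y_1(x)=Y_2(y)$).
\end{theorem}

The statement in \cite{inv} also admits $d=0$. This value has to be excluded in
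the ``if'' part, since otherwise the graph of every M\"obius transformation
would qualify.

\begin{proof}
Assume \eqref{e6} and set $B=Y_1\circ X_1=Y_2\circ X_2$. Then
$A_i^{\circ d}\circ X_i=X_i\circ B$ and $Y_i\circ A_i^{\circ d}=B\circ Y_i$.
Hence $(A_1,A_2)^{\circ d}$ maps the curve parametrized by $X_1$, $X_2$ onto
itself and the curve $Y_1(x)=Y_2(y)$ into itself. The latter has finitely many
components, so all of them are preperiodic.

Conversely, let $\mathcal C$ be preperiodic, and let $\mathcal E$ be the union
of the curves in its forward orbit. Let $r$ be a large multiple of the length of
the cycle in this orbit. Then $\mathcal C_0=(A_1,A_2)^{\circ r}(\mathcal C)$ is
invariant under $(A_1,A_2)^{\circ r}$, and $\mathcal C_0=\mathcal C$ if
$\mathcal C$ is periodic. By Theorem \ref{t3} applied to $\mathcal E$,
equalities \eqref{e1} hold on $\mathcal C_0$ for some $U$ and $V$. The
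derivation of \eqref{e3} and \eqref{e4} used only \eqref{e1} and invariance
under $(A_1,A_2)^{\circ r}$, so it remains valid for $\mathcal C_0$. In
addition, substituting the first map of \eqref{e3} into the first equality of
\eqref{e1} gives $U\circ A_1^{\circ r}=A_2^{\circ r}\circ U$. It follows that
the functions
$$X_1=A_1^{\circ r},\qquad X_2=U,\qquad Y_1=A_1^{\circ2r},\qquad
Y_2=V\circ A_2^{\circ r}$$
satisfy \eqref{e6} with $d=3r$, and that $X_1$, $X_2$ parametrize
$\mathcal C_0$. Finally, if $(x,y)\in\mathcal C$, then
$(A_1^{\circ r}(x),A_2^{\circ r}(y))\in\mathcal C_0$, and the second equality of
\eqref{e1} at this point reads $Y_2(y)=Y_1(x)$.
\end{proof}

\end{document}
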